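\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ocal{\mathcal{O}}
\newcommand\C{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\dist{\mathrm{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the proper immersion theorem\\[1mm] for Stein manifolds with the density property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
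We give a short proof of Forstneri\v c's theorem that a continuous map from a Stein manifold $S$ to a Stein manifold of dimension $2\dim S$ with the density or the volume density property is homotopic to a proper holomorphic immersion with simple double points. One lemma on flows of vector fields replaces the construction with convex bumps, gluing and handles.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Stein manifold, density property, complete vector field, proper immersion

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H02, 32H35, 32M17, 32Q28, 32Q56
}
\end{quote}

\section{Introduction}

Let $X$ be a Stein manifold. Let $\g$ be either the Lie algebra of all holomorphic vector fields on $X$ or, if $X$ carries a holomorphic volume form $\omega$, the Lie algebra of those with zero $\omega$-divergence. Suppose that the $\C$-complete fields in $\g$ generate a dense subalgebra of $\g$. Following Varolin \cite{Var}, one then says that $X$ has the {\em density property} in the first case and the {\em volume density property} in the second. These conditions grew out of the work of Anders\'en and Lempert \cite{AL} and of Forstneri\v c and Rosay \cite{FRo} on automorphisms of $\C^n$; see \cite{FK} for a survey.

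Such manifolds can replace Euclidean space in the classical embedding theorem.

\begin{theorem}[Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW}]\label{th:AFRW}
Suppose that $S$ and $X$ are Stein manifolds, $\dim X>2\dim S$, and $X$ has the density or the volume density property. Then each homotopy class of maps $S\to X$ contains a proper holomorphic embedding.
\end{theorem}

Our subject is the borderline dimension.

\begin{theorem}[Forstneri\v c \cite{F19}]\label{th:main}
Suppose that $S$ and $X$ are Stein manifolds, $\dim X=2\dim S$, and $X$ has the density or the volume density property. Then each homotopy class of maps $S\to X$ contains a proper holomorphic immersion with simple double points.
\end{theorem}

Having {\em simple double points} means that no point of $X$ has three preimages and that two branches through the same point have complementary tangent spaces. For $X=\C^n$ both theorems go back to Bishop \cite{Bis} and Narasimhan \cite{Nar}, and for $\dim S=1$ to Andrist and Wold \cite{AW}.

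We give a simpler proof of Theorem \ref{th:main}, which yields Theorem \ref{th:AFRW} at the same time. Apart from classical facts, we quote two older results. One is the ordinary Oka principle for maps to $X$, which says nothing about properness. The other, also used in \cite{AFRW,F19}, provides proper maps from bounded strongly pseudoconvex domains to arbitrary Stein manifolds. The difficulty that remains is the following. Let $K\subset K'$ in $S$ and $L$ in $X$ be compact holomorphically convex sets. Given a holomorphic map $f$ with $f(bK)\cap L=\varnothing$, one must approximate it on $K$ by a holomorphic map which omits $L$ on all of $K'\setminus K$.

In \cite{AFRW,F19} this is done one convex bump at a time. The map is made proper and is embedded on the attaching set, thickened in the normal directions, extended by an automorphism, and glued by the splitting lemma for biholomorphic maps. Critical points require Mergelyan approximation on handles, and the volume case requires a different isotopy. For the density property there is now a second route. It combines Kusakabe's theorem that $X\setminus L$ is an Oka manifold \cite{Kus,FW}, proved with families of attracting basins and his elliptic characterization of Oka manifolds, with a version of the Oka principle for Oka subdomains \cite{F23}.

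We use neither route. Let $\lambda$ be the real part of a holomorphic function, and let $F(s,t)$ be holomorphic with $F(s,\lambda(s))\notin L$. We take a vector field on $X$, depending holomorphically on $s$ and on the time $t$, which almost vanishes on $L$ before time $\lambda(s)$ and follows the path $F(s,\cdot)$ after that time. Flowing back from $F(s,1)$ gives a holomorphic map of $s$ alone, and this map omits $L$. In this way the nonholomorphic variable $\lambda(s)$ has been removed. A continuous solution of our problem is essentially a polynomial in finitely many such variables, and we remove them one by one.

Section \ref{sec:prelim} states the two quoted theorems and proves three auxiliary facts. Section \ref{sec:main} contains the lemma just described, the solution of the approximation problem, and the proof of the theorems.

\begin{remark}
Several ingredients are borrowed. The outer induction and the topological observation in Lemma \ref{lem:cap} come from \cite{FRi,AFRW}. Cutting by real half-spaces appears in local form in \cite{F19}. Families of automorphisms which move a graph and almost fix $L$ are used in \cite{Kus} and \cite[Lemma 3.2]{FW}; these rest on parametric Anders\'en--Lempert theory \cite{Var,Kut} and are the closest precedents of Lemma \ref{lem:main}. Cutting off a potential of a divergence-free field is standard \cite{FRo,KK}. Treating one real coordinate at a time recalls the induction over cubes in Cartan's proof of the Oka--Grauert principle \cite{Car}. The contribution of this paper is the switch at time $\lambda(s)$ in Lemma \ref{lem:main} and its use in Lemma \ref{lem:cap}.
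\end{remark}

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a Stein manifold of dimension $d\ge1$, and $X$ is a Stein manifold of dimension $n\ge2$ with the density or the volume density property. We fix a complete Riemannian metric on $X$. Every Stein manifold $Y$ is regarded as a closed submanifold of a Euclidean space, so we may speak of polynomials on $Y$. We write $\Re\Ocal(Y)$ for the set of real parts of holomorphic functions on $Y$.

A {\em holomorphically convex set} in $Y$ will mean a compact $\Ocal(Y)$-convex set, possibly empty. Such a set has a basis of holomorphically convex neighborhoods, which are sublevel sets of strongly plurisubharmonic Morse exhaustion functions \cite[Sects.\ 5.1--5.2]{Hor}. It stays holomorphically convex when intersected with $\{\lambda\le0\}=\{|e^h|\le1\}$, where $\lambda=\Re h\in\Re\Ocal(Y)$, or with a holomorphic preimage of a holomorphically convex set.

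We say that $f\colon S\to X$ can be {\em deformed, with approximation on $K$,} to a map with a given property if for every $\epsilon>0$ there is a homotopy $f_t\colon S\to X$ such that $f_0=f$, the map $f_1$ has that property, and $\dist(f_t,f)<\epsilon$ on $K$ for all $t\in[0,1]$.

The first quoted result is Gromov's Oka principle \cite{Gro}. It applies to $X$ by \cite{KK}; see also \cite[Theorem 8.1]{FK} and \cite[Theorem 5.4.4]{Fbook}.

\begin{theorem}\label{th:Oka}
A continuous map $S\to X$ which is holomorphic near a holomorphically convex set $K$ can be deformed, with approximation on $K$, to a holomorphic map.
\end{theorem}

The second is due to Drinovec Drnov\v sek and Forstneri\v c \cite[Theorem 1.1]{DF}. It holds for every Stein target, and we state it in the form used in \cite{AFRW,F19}.

\begin{theorem}\label{th:DF}
Let $2d\le n$, let $\rho$ be a strongly plurisubharmonic Morse exhaustion function on $X$, and let $\Omega\Subset S$ be a smoothly bounded strongly pseudoconvex domain. Given a holomorphic map $f\colon S\to X$, a compact set $K\subset\Omega$ and $\epsilon>0$, there is a proper holomorphic map $g\colon\Omega\to X$ with $\dist(f,g)<\epsilon$ on $K$ and $\rho\circ g>\rho\circ f-\epsilon$ on $\Omega$.
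\end{theorem}

The next lemma collects known facts about $\g$. After it, the two density properties need not be distinguished.

\begin{lemma}\label{lem:fields}
\begin{enumerate}[\rm(a)]
\item Finite sums of complete fields in $\g$ are dense in $\g$.
\item There are finitely many linear differential operators $P_i\colon\Ocal(X)\to\g$ with holomorphic coefficients, and holomorphic $1$-forms $\gamma_i$ on $X$, such that the fields $U_i=P_i(1)$ satisfy $v=\sum_i\gamma_i(v)U_i(x)$ for all $x\in X$ and $v\in T_xX$.
\item For each compact set $M\subset X$ there is a holomorphic map $\sigma\colon X\times\C^l\to X$ such that $\sigma(x,0)=x$ for all $x$, and $\sigma(x,\cdot)$ is a submersion at $0$ for $x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V,W\in\g$ be complete and let $\varphi_t$ be the flow of $V$. Then $\varphi_t^*W$ is a complete field in $\g$, and $[V,W]=\lim_{t\to0}(\varphi_t^*W-W)/t$. So the closed linear span of the complete fields in $\g$ is a Lie algebra, and therefore equals $\g$.

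(b) For the density property, choose finitely many holomorphic fields $U_i$ which span $TX$ and set $P_i\chi=\chi U_i$. For the volume density property, let $\alpha_i$ run through the $(n-2)$-forms $z_{j_1}dz_{j_2}\wedge\dots\wedge dz_{j_{n-1}}$ in the ambient coordinates, and define $P_i\chi\in\g$ by
\[
(P_i\chi)\,\lrcorner\,\omega=d(\chi\alpha_i).
\]
The forms $d\alpha_i$ span $\Lambda^{n-1}T^*X$, so again the $U_i$ span $TX$. In either case the $U_i$ define a surjection from a trivial bundle onto $TX$. It has a holomorphic right inverse $(\gamma_i)$ since $X$ is Stein.

(c) By (a) and (b), finitely many complete fields span $T_xX$ for all $x\in M$. Let $\sigma(\cdot,w)$ be the composition of their flows at times $w_1,\dots,w_l$.
\end{proof}

The following is a variant of \cite[Lemma 6.5]{F99}.

\begin{lemma}\label{lem:convex}
Let $Z$ be a Stein manifold, $F\colon Z\to X$ a holomorphic map, and $\mu\in\Re\Ocal(Z)$. Let $Q\subset Z$ and $L\subset X$ be holomorphically convex sets such that $F$ omits $L$ on $Q\cap\{\mu=0\}$. Put $Q^\pm=Q\cap\{\pm\mu\ge0\}$. Then $E=Q^+\times L$ and the graph $G$ of $F|_{Q^-}$ are disjoint, and $E\cup G$ is holomorphically convex in $Z\times X$.
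\end{lemma}

\begin{proof}
Disjointness is the hypothesis. Let $\Gamma$ be the whole graph of $F$, and let $H$ be the holomorphic hull of $E\cup G$. If $p\notin E\cup\Gamma$, there are $\phi,\psi\in\Ocal(Z\times X)$ with $\phi(p)=\psi(p)=1$, $|\phi|<1$ on $E$, and $\psi=0$ on $\Gamma$. The functions $\psi\phi^k$ for large $k$ show that $p\notin H$. Hence $O=H\setminus(E\cup G)$ lies in $\Gamma$, and its boundary relative to $H$ lies in $M=\Gamma\cap(E\cup G)$. By Rossi's local maximum principle \cite{Ros}, $O$ is contained in the hull of $M$.

Now $M$ is the graph of $F$ over $Q^-\cup T$, where $T=Q^+\cap F^{-1}(L)$. The sets $Q^-$ and $T$ are holomorphically convex, with $\mu\le0$ on the first and $\mu>0$ on the second. Their union is therefore holomorphically convex by Kallin's separation lemma (see \cite[Sect.\ 1.6]{Sto}), and so is $M$. Thus $O\subset M\subset E\cup G$, which means that $O=\varnothing$.
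\end{proof}

Call a holomorphic map {\em self-transverse on $K$} if it is an immersion at the points of $K$, it identifies no three points of $K$, and at any two points of $K$ with the same image $x$ the images of its differential span $T_xX$. For $K=S$ this describes an immersion with simple double points if $n=2d$, and an injective immersion if $n>2d$. We recall the usual general position argument.

\begin{lemma}\label{lem:generic}
Let $2d\le n$ and let $K\subset S$ be compact. Every holomorphic map $f\colon S\to X$ can be deformed, with approximation on $K$, to a holomorphic map which is self-transverse on $K$. This property is stable under holomorphic perturbations that are small on a fixed neighborhood of $K$.
\end{lemma}

\begin{proof}
Take an open set $N$ with $K\subset N\Subset S$, and take $\sigma$ from Lemma \ref{lem:fields}(c) for $M=f(\overline N)$. Put $f_p(s)=\sigma(f(s),p(s))$, where $p\colon S\to\C^l$ is a polynomial map of degree at most two. Such $p$ take arbitrary values at three distinct points and have an arbitrary $1$-jet at one point. Hence, for $p$ in a small ball around $0$, the $1$-jet of $f_p$ at a point of $N$ and its values at two or three distinct points of $N$ depend submersively on $p$.

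By Sard's theorem, for almost all $p$ in this ball the resulting maps on points, pairs and triples are transverse to the strata of jets of rank $<d$, to the diagonal of $X^2$, and to the diagonal of $X^3$, respectively. The first have codimension at least $n-d+1>d$ and the last has codimension $2n>3d$, so these are missed. Thus $f_p$ is self-transverse on $N$, and $f_{tp}$ is the required homotopy when $p$ is small.

For stability, note that holomorphic maps near an immersion are immersions, injective on all subsets of $K$ of some fixed small diameter. The other two conditions then concern compact sets of pairs and triples, where they are open.
\end{proof}

\section{The main lemma}\label{sec:main}

Given a holomorphically convex set $D$ in a Stein manifold $Y$ and $\lambda\in\Re\Ocal(Y)$, we write
\begin{equation}\label{eq:ABC}
A=D\cap\{\lambda\le0\},\qquad B=D\cap\{\lambda\ge0\},\qquad C=A\cap B.
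\end{equation}
Let $L\subset X$ be a holomorphically convex set. The dimension of $Y$ is arbitrary.

\begin{lemma}\label{lem:main}
Let $F\colon Y\times\C\to X$ be a holomorphic map such that
\begin{equation}\label{eq:hyp}
F(y,\lambda(y))\notin L\quad\text{for all } y\in B.
\end{equation}
For every $\epsilon>0$ there is a homotopy of holomorphic maps $g_u\colon Y\to X$, $u\in[0,1]$, with $g_0=F(\cdot,0)$, such that
\begin{enumerate}[\rm(a)]
\item $\dist(g_u,g_0)<\epsilon$ on $A$ for all $u$,
\item $g_1(B)\cap L=\varnothing$, and
\item $g_1(y)=g_0(y)$ whenever $F(y,\cdot)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling $\lambda$ and the variable $t\in\C$, we may assume that $\lambda\le1$ on $D$. Choose a holomorphically convex neighborhood $L'$ of $L$, and decrease $\epsilon$, so that
\begin{equation}\label{eq:margin}
\dist\bigl(F(y,\lambda(y)),L'\bigr)>\epsilon\quad\text{for all } y\in B.
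\end{equation}

{\em Step 1: the vector field.} With $(y,t)$ ranging over $Q=D\times[0,1]$, set
\[
G=\{(y,t,F(y,t)): t\ge\lambda(y)\},\qquad E=\{(y,t,x): t\le\lambda(y),\ x\in L'\}.
\]
Lemma \ref{lem:convex}, applied with $Z=Y\times\C$ and $\mu=\lambda(y)-\Re t$, shows that these sets are disjoint and have holomorphically convex union. By the Oka--Weil theorem there are polynomials $\chi(y,t,x)$ tending uniformly to $1$ on a fixed neighborhood of $G$ and to $0$ on a fixed neighborhood of $E$. Let $G'$ be a compact neighborhood of $G$ in the interior of the former.

In the notation of Lemma \ref{lem:fields}(b), put $a_i(y,t)=\gamma_i(\partial_tF(y,t))$. Then $t\mapsto F(y,t)$ is a trajectory of the time-dependent field
\[
U_{y,t}=\sum_i a_i(y,t)\,U_i .
\]
By the Cauchy estimates, the fields $\sum_i a_i(y,t)\,P_i(\chi(y,t,\cdot))$ tend to $U$ on $G'$ and to $0$ on $E$. Since $\chi$ is a polynomial, each of them is a finite combination of fixed elements of $\g$, with coefficients of the form $a_i$ times a monomial in $(y,t)$. Approximate these elements of $\g$ by sums of complete fields. For any $\eta>0$ we thus obtain a field
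\[
V_{y,t}=\sum_{j=1}^m b_j(y,t)\,V_j,\qquad |V-U|<\eta\ \text{ on } G',\qquad |V|<\eta\ \text{ on } E,
\]
where the $V_j$ are complete and the functions $b_j\in\Ocal(Y\times\C)$ vanish wherever $\partial_tF$ does.

Fix $\eta$ so small that the solutions of $\dot x=V_{y,t}(x)$ have the following properties.
\begin{enumerate}[\rm(i)]
\item If $y\in D$ and $\max\{0,\lambda(y)\}\le t\le u\le1$, the solution with $x(u)=F(y,u)$ exists back to time $t$, and $\dist(x(t),F(y,t))<\epsilon$.
\item If $y\in B$, every solution with $x(0)\in L$ exists and stays in the interior of $L'$ for $0\le t\le\lambda(y)$.
\end{enumerate}
Property (i) follows from Gronwall's inequality, because $U$ and $G'$ do not depend on $\eta$. Property (ii) holds because the speed in $L'$ is less than $\eta$ up to time $\lambda(y)$.

{\em Step 2: making the flow global.} Divide $[0,1]$ into $\nu m$ equal intervals. On the $r$-th interval put $W_{y,t}=m\,b_j(y,t)V_j$, where $j\equiv r \pmod m$. There the flow of $W$ is the flow of the complete field $V_j$ for the complex time $m\int b_j(y,t)\,dt$. So for every $y\in Y$ the flow $\Phi_{y,t}$ of $W$ from time $0$ to time $t\in[0,1]$ is an automorphism of $X$. It and its inverse are jointly continuous, and holomorphic in $(y,x)$. If $F(y,\cdot)$ is constant, then $\Phi_{y,t}$ is the identity.

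On compact sets the fields $W$ are bounded and Lipschitz in $x$ uniformly in $\nu$, and the time integrals of $W-V$ tend uniformly to zero as $\nu\to\infty$. Hence the trajectories of $W$ converge to those of $V$, uniformly along any compact family of the latter. (This is the Lie--Trotter formula; cf.\ \cite[Sect.\ 4.8]{Fbook}.) We fix $\nu$ so large that (i) and (ii) also hold for $W$.

{\em Step 3: the homotopy.} Define
\[
g_u(y)=\Phi_{y,u}^{-1}\bigl(F(y,u)\bigr),\qquad y\in Y,\ u\in[0,1].
\]
Then $g_0=F(\cdot,0)$ and (c) holds. The solution in (i) is $x(t)=\Phi_{y,t}(g_u(y))$. Taking $y\in A$ and $t=0$ gives (a). Finally, suppose that $y\in B$ and $g_1(y)\in L$. The point $\Phi_{y,\lambda(y)}(g_1(y))$ then lies in $L'$ by (ii), and it lies within $\epsilon$ of $F(y,\lambda(y))$ by (i). This contradicts \eqref{eq:margin} and proves (b).
\end{proof}

We now take $Y=S$ in \eqref{eq:ABC}.

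\begin{lemma}\label{lem:cap}
Let $d<n$. A holomorphic map $f\colon S\to X$ with $f(C)\cap L=\varnothing$ can be deformed, with approximation on $A$, to a holomorphic map which omits $L$ on $B$.
\end{lemma}

\begin{proof}
{\em Step 1: a continuous solution.} Choose strongly plurisubharmonic Morse exhaustion functions $\rho$ on $X$ and $\tau$ on $S$, with $0$ as a regular value, such that
\[
L\subset\{\rho<0\},\qquad C\subset\{\tau<0\},\qquad f(\{\tau\le0\})\subset\{\rho>0\}.
\]
This is possible since $L$ and $C$ are holomorphically convex. The Morse indices of $\tau$ are at most $d$, and those of $-\rho$ are at least $n$. So, up to homotopy, $S$ arises from $\{\tau\le0\}$ by attaching cells of dimension at most $d$, while the pair $(X,\{\rho\ge0\})$ is $(n-1)$-connected. As $d\le n-1$, the map $f$ can be pushed into $\{\rho\ge0\}$ relative to $\{\tau\le0\}$. By restriction we get a homotopy $\phi_t\colon B\to X$, fixed on $C$, with $\phi_0=f|_B$ and $\phi_1(B)\cap L=\varnothing$.

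{\em Step 2: a solution with real parameters.} Take $\sigma$ from Lemma \ref{lem:fields}(c) for the compact set $M=\bigcup_t\phi_t(B)$. Restrict $\sigma(x,\cdot)$ to the orthogonal complement of the kernel of its differential at $0$. The inverse function theorem gives a continuous map $w(x,x')$, defined for nearby $x,x'\in M$, with $\sigma(x,w(x,x'))=x'$ and $w(x,x)=0$. For large $r$ define
\[
v(s)=\bigl(w(\phi_{(i-1)/r}(s),\phi_{i/r}(s))\bigr)_{i=1}^r,\qquad
\Sigma(x,w_1,\dots,w_r)=\sigma(\cdots\sigma(x,w_1)\cdots,w_r).
\]
Then $\Sigma$ is holomorphic, $\Sigma(x,0)=x$, the map $v\colon B\to\C^{lr}$ is continuous and vanishes on $C$, and $\Sigma(f(s),v(s))=\phi_1(s)\notin L$ for $s\in B$.

Let $\lambda_1=\lambda$, and let $\lambda_2,\dots,\lambda_k\in\Re\Ocal(S)$ be the ambient real coordinates on $S$, shifted to be positive on $B$. By the Stone--Weierstrass theorem, $v$ is a uniform limit on $B$ of maps $p(\lambda_1,\dots,\lambda_k)$, where $p(\theta_1,\dots,\theta_k)$ is a polynomial map divisible by $\theta_1$. If the approximation is close enough, then $F_k(s,\theta)=\Sigma(f(s),p(\theta))$ satisfies the following condition for $j=k$:
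\begin{equation}\tag{$*_j$}
\begin{gathered}
F_j\colon S\times\C^j\to X \text{ is holomorphic},\qquad F_j(s,\theta)=f(s)\ \text{ if }\theta_1=0,\\
F_j(s,\lambda_1(s),\dots,\lambda_j(s))\notin L\ \text{ for all } s\in B.
\end{gathered}
\end{equation}

{\em Step 3: removing the parameters.} Suppose that $(*_j)$ holds for some $j\ge2$. The set
\[
D'=\{(s,\lambda_1(s),\dots,\lambda_{j-1}(s)): s\in B\}\subset Y=S\times\C^{j-1}
\]
is holomorphically convex, since it is cut out of the product of $B$ and a large closed polydisc by the equations $\Im\theta_i=0$ and $\Re\theta_i-\lambda_i(s)=0$. Also, $\lambda_j>0$ on $D'$. Apply Lemma \ref{lem:main} to $F_j\colon Y\times\C\to X$, the set $D'$ and the function $\lambda_j$. By parts (b) and (c) of that lemma, $F_{j-1}=g_1$ satisfies $(*_{j-1})$.

We thus arrive at $F_1\colon S\times\C\to X$ with $F_1(\cdot,0)=f$ and $F_1(s,\lambda(s))\notin L$ for $s\in B$. One more application of Lemma \ref{lem:main}, now to $F_1$, $D$ and $\lambda$, gives the required deformation.
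\end{proof}

This solves the approximation problem stated in the introduction.

\begin{proposition}\label{prop:extend}
Let $d<n$, and let $K\subset K'\subset S$ and $L\subset X$ be holomorphically convex sets. A holomorphic map $f\colon S\to X$ with $f(bK)\cap L=\varnothing$ can be deformed, with approximation on $K$, to a holomorphic map which omits $L$ on $K'\setminus\mathring K$.
\end{proposition}

\begin{proof}
The compact set $T=(K'\setminus\mathring K)\cap f^{-1}(L)$ is disjoint from $K$. Hence there are $\mu_1,\dots,\mu_m\in\Re\Ocal(S)$, all negative on $K$, with $\max_i\mu_i>0$ on $T$. The sets
\[
D_i=\{s\in K':\mu_j(s)\le0\text{ for all } j>i\},\qquad i=0,\dots,m,
\]
are holomorphically convex and contain $K$. We have $D_m=K'$, and $f$ omits $L$ on $D_0\setminus\mathring K$.

Suppose that $f$ has been deformed to omit $L$ on $D_{i-1}\setminus\mathring K$. For $D=D_i$ and $\lambda=\mu_i$ we have $A=D_{i-1}$ and $C\subset D_{i-1}\setminus K$, so Lemma \ref{lem:cap} applies. If the approximation on $A$ is close enough, the new map omits $L$ on $D_i\setminus\mathring K$. After $m$ steps we are done.
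\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:AFRW}]
Assume that $2d\le n$. Choose strongly plurisubharmonic Morse exhaustion functions $\tau$ on $S$ and $\rho>0$ on $X$, and put $L_j=\{\rho\le j\}$. Choose numbers $a_1<b_1<a_2<b_2<\cdots$ tending to infinity such that no interval $[a_j,b_j]$ contains a critical value of $\tau$. By Theorem \ref{th:Oka}, the given homotopy class contains a holomorphic map $f_0$. Put $K_0=\varnothing$ and $\epsilon_0=1$.

For $j\ge1$ we construct a set $K_j=\{\tau\le c_j\}$ with $a_j<c_j<b_j$, a holomorphic map $f_j\colon S\to X$, and a number $0<\epsilon_j<\epsilon_{j-1}/2$ such that:
\begin{enumerate}[\rm(1)]
\item $f_j(bK_j)\cap L_j=\varnothing$;
\item $f_{j-1}$ is joined to $f_j$ by a homotopy that stays within $\epsilon_{j-1}$ of $f_{j-1}$ on $K_{j-1}$;
\item every holomorphic map $S\to X$ within $2\epsilon_j$ of $f_j$ on $K_j$ omits $L_{j-1}$ on $K_j\setminus\mathring K_{j-1}$ and is self-transverse on $K_{j-1}$.
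\end{enumerate}

Suppose that stage $j-1$ is complete, noting that (1) holds trivially at stage $0$. Let $\Omega=\{\tau<b_j\}$ and $R=\{\tau\le a_j\}$. By Proposition \ref{prop:extend}, deform $f_{j-1}$, with approximation on $K_{j-1}$, to a holomorphic map $f'$ which omits $L_{j-1}$ on $\overline\Omega\setminus\mathring K_{j-1}$. Theorem \ref{th:DF} gives a proper holomorphic map $g\colon\Omega\to X$ which is close to $f'$ on $R$ and still omits $L_{j-1}$ on $\Omega\setminus\mathring K_{j-1}$. Since $g$ is proper, we can choose $c_j$ so close to $b_j$ that $g(bK_j)\cap L_j=\varnothing$.

On $R$ the maps $f'$ and $g$ are joined along short geodesics. As $R$ is a strong deformation retract of $\Omega$, they are homotopic on $\Omega$ through maps close to $f'$ on $R$. Multiply the parameter of this homotopy by a cutoff function that equals $1$ near $K_j$ and has compact support in $\Omega$. This deforms $f'$ to a continuous map $S\to X$ equal to $g$ near $K_j$. By Theorem \ref{th:Oka} and Lemma \ref{lem:generic}, deform it further, with approximation on $K_j$, to a holomorphic map $f_j$ which is self-transverse on $K_j$. If all approximations are close enough, then (1) and (2) hold and $f_j$ omits $L_{j-1}$ on $K_j\setminus\mathring K_{j-1}$. By the stability statement in Lemma \ref{lem:generic}, (3) holds for small $\epsilon_j$. This completes the induction.

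By (2), the maps $f_j$ converge locally uniformly to a holomorphic map $f\colon S\to X$ with $\dist(f,f_j)<2\epsilon_j$ on $K_j$. The homotopies in (2), placed on successive subintervals of $[0,1)$, form a homotopy that extends continuously to $t=1$ with value $f$. So $f$ is homotopic to $f_0$. By (3), $f$ is self-transverse on $S$, and $f^{-1}(L_j)\subset K_j$ for every $j$, so $f$ is proper. It is therefore a proper immersion with simple double points if $n=2d$, and a proper embedding if $n>2d$.
\end{proof}

\begin{remark}
The argument also reproves Kusakabe's theorem. The inequality $d<n$ in Lemma \ref{lem:cap} served only to produce $\phi_t$. If $S=\C^d$, $D$ is convex, $\lambda$ is affine and $C\ne\varnothing$, then $B$ deformation retracts onto $C$, so $\phi_t$ exists for every $d$. The proof of Proposition \ref{prop:extend}, with affine $\mu_i$, then shows the following: an entire map to $X$ which omits $L$ on a nonempty compact convex set $K$ can be approximated on $K$ by entire maps which omit $L$ on any given larger ball. By Theorem \ref{th:Oka} and an exhaustion of $\C^d$, every holomorphic map from a neighborhood of $K$ to $X\setminus L$ is thus a uniform limit on $K$ of entire maps to $X\setminus L$. In other words, $X\setminus L$ is an Oka manifold, and this holds under the volume density property as well. For $X=(\C^*)^n$, compare \cite{DGWX}.
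\end{remark}

\end{document}
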